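\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{question}{Question}

\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}

\title{Complex rotation numbers: circle maps with finitely many bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a circle homeomorphism. The intervals where the rotation number of $f+\omega$ is constant are sections of Arnold tongues; for analytic $f$, they give rise to the bubbles of the complex rotation number.

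We prove that there are finitely many such intervals if and only if $f$ is a finite cover of a Möbius map. We also prove that these intervals are dense whenever $f$ is not a real-analytic diffeomorphism. No smoothness or genericity is assumed.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Arnold's construction}
We identify an orientation-preserving circle homeomorphism with one of its lifts $f\colon\bbR\to\bbR$, and put $f_\omega=f+\omega$. Powers of maps denote iterates.

Suppose for the moment that $f$ is an analytic diffeomorphism. For $\omega\in\bbC\setminus\bbR$, let $\Pi_\omega$ be the closed strip between $\bbR$ and $\bbR+\omega$. Following V.~Arnold \cite[Sec.~27]{Arn}, glue the sides of $\Pi_\omega/\bbZ$ by $f_\omega$. The result is a complex torus $E(f_\omega)$. Its uniformization lifts to a conformal map $H_\omega$ of a neighborhood of $\Pi_\omega$ such that
\begin{equation}\label{eq-H}
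H_\omega(z+1)=H_\omega(z)+1,\qquad H_\omega(f(x)+\omega)=H_\omega(x)+\tau(\omega)\quad(x\in\bbR).
\end{equation}
The modulus $\tau(\omega)$ is the \emph{complex rotation number} of $f_\omega$. Put $\Phi(z,\omega)=H_\omega'(z)$. Both $\tau$ and $\Phi$ are holomorphic \cite[Sec.~2.1]{Ris} and commute with complex conjugation. The function $\Phi$ has no zeros, and is $1$-periodic in each variable.

\subsection{Steps and bubbles}
For any homeomorphism $f$, let $\rho(\omega)=\lim f_\omega^n(0)/n$, $\omega\in\bbR$, be the ordinary rotation number. This function is continuous and non-decreasing, and it takes each irrational value once \cite[Ch.~11]{KH}.

\begin{definition*}
A \emph{step} of $f$ is a segment $I_{p/q}=\rho^{-1}(p/q)$ of positive length. Here $p,q$ are coprime, and steps are counted modulo integer translations. An open interval is \emph{free} if it meets no step, that is, if $\rho$ is strictly increasing on it.
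\end{definition*}

A parameter $\omega\in I_{p/q}$ is \emph{hyperbolic} if no periodic orbit of $f_\omega$ has multiplier one.

\begin{theorem}[X.~Buff, N.~Goncharuk \cite{BG}]\label{th-BG}
For an analytic diffeomorphism $f$, the function $\tau$ extends continuously from the upper half-plane to $\bbR$. The extension has positive imaginary part at hyperbolic parameters, and equals $\rho$ at all other real parameters.
\end{theorem}

The image of a step under this extension is called a \emph{bubble}. Thus counting bubbles is the same as counting steps. See \cite{G17} for a survey.

\subsection{Möbius maps}
Let $\cM_k$ be the group of all $f$ such that
$$e^{2\pi ikf(x)}=M(e^{2\pi ikx})$$
for some Möbius automorphism $M$ of the unit disc. These are the $k$-fold covers of Möbius maps. A rotation has no steps. Any other map in $\cM_1$ has exactly one step, because an elliptic Möbius map is conjugate to a rotation and its angle varies strictly monotonically with $\omega$; compare \cite[Proposition~1]{G17}. Hence a map in $\cM_k$ that is not a rotation has exactly $k$ steps. In the theory of Josephson junctions this phenomenon is known as quantization of the rotation number \cite{BKT}.

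\subsection{The number of steps and the Main Theorem}

\begin{question}\label{q-finite}
Are there other circle homeomorphisms with finitely many steps?
\end{question}

\begin{question}\label{q-dense}
For which $f$ are the steps dense, so that $\rho$ is a devil's staircase?
\end{question}

Earlier results deal with generic maps or with special classes. M.~Herman \cite[Ch.~III]{Her} showed that every $I_{p/q}$ is a step if $f$ is generic, or if $f-\id$ is a non-constant entire function. P.~Boyland \cite{Boy} proved analogous genericity results for two-parameter families, including Lipschitz and piecewise linear ones. N.~Goncharuk \cite{G19} found the limit shape of the bubbles near a generic parabolic parameter; in particular, bubbles accumulate there, see \cite[Sec.~3]{GG}. Smooth families without steps were studied by K.~Parkhe \cite{Par}.

The result closest to Question~\ref{q-finite} is due to A.~Glutsyuk and L.~Rybnikov \cite{GR}. They consider the equations $\dot x=v(x)+A+Bh(t)$, where $v$ is analytic and does not generate a subgroup of any $\cM_k$. They prove that for \emph{some} forcing $h$, all rational rotation numbers are locked.

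For families $f+\omega$, we answer Question~\ref{q-finite} completely, and Question~\ref{q-dense} outside the analytic class.

\begin{maintheorem}
Let $f$ be any orientation-preserving circle homeomorphism.
\begin{enumerate}
\item If $f$ is not a real-analytic diffeomorphism, then its steps are dense in $\bbR$.
\item The number of steps of $f$ is finite if and only if $f\in\cM_k$ for some $k\ge1$.
\end{enumerate}
\end{maintheorem}

Goncharuk \cite{G17} asked for explicit formulas for $\tau$, and found one for Möbius maps. The following corollary shows that formulas of this kind exist only for these maps and their covers.

\begin{corollary*}
Let $f$ be an analytic diffeomorphism. If $\tau$ continues analytically from the upper half-plane through all but finitely many points of $\bbR/\bbZ$, then $f\in\cM_k$ for some $k$. In particular, this is so if $\tau$ satisfies a non-trivial linear differential equation whose coefficients are rational in $e^{2\pi i\omega}$.
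\end{corollary*}

A free interval plays the role of a region foliated by caustics in a convex billiard. So the Main Theorem is a relative of the Birkhoff conjecture; see \cite{OAI} for recent regularity and rigidity theorems on billiards. We do not use them. The following question is not settled in this article.

\begin{question}
Can an analytic diffeomorphism outside $\bigcup\cM_k$ have a free interval?
\end{question}

\section{Main Lemmas}

The first lemma produces the complex rotation number from real data.

\begin{lemma}\label{lem-free}
Suppose that a circle homeomorphism $f$ has a free interval $J$. Then $f$ is an analytic diffeomorphism. The functions $\tau$ and $\Phi$ extend holomorphically to neighborhoods of $J$ and $\bbR\times J$, respectively. For $\omega\in J$ we have $\tau(\omega)=\rho(\omega)$ and $\Phi(\cdot,\omega)>0$ on $\bbR$, and a primitive $H_\omega$ of $\Phi(\cdot,\omega)$ satisfies \eqref{eq-H}.
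\end{lemma}

Here and in the next lemma, the extensions agree with the original functions on \emph{both} sides of the real $\omega$-axis. For a step $I_{p/q}$ of an analytic diffeomorphism, put
$$g_\omega=f_\omega^q-p,\qquad V(z,\omega)=\frac{q\tau(\omega)-p}{\Phi(z,\omega)}.$$

\begin{lemma}\label{lem-flow}
Suppose that a step $I_{p/q}$ and a free interval have a common endpoint. Then for every hyperbolic $\omega\in I_{p/q}$, the function $V$ extends holomorphically to a neighborhood of $\bbR\times\{\omega\}$, and $g_\omega$ is the time-one map of the real vector field $V(x,\omega)\,\partial/\partial x$.
\end{lemma}

Thus other steps accumulate to a given step from both sides, unless all its hyperbolic maps $g_\omega$ embed in analytic flows. The parabolic orbits may be arbitrarily degenerate, and there may be any number of them.

\begin{lemma}\label{lem-alg}
Suppose that an analytic diffeomorphism $f$ has finitely many steps, and the conclusion of Lemma~\ref{lem-flow} holds for each of them. Then $f\in\cM_k$ for some $k$.
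\end{lemma}

\section{Proof of the Main Theorem modulo Lemmas \ref{lem-free}--\ref{lem-alg}}

If the steps are not dense, there is a free interval. So Part 1 follows from Lemma~\ref{lem-free}.

Suppose that $f$ has finitely many steps. They are disjoint segments, and the components of their complement are free. By Lemma~\ref{lem-free}, $f$ is an analytic diffeomorphism. Lemma~\ref{lem-flow} applies to every step, and Lemma~\ref{lem-alg} gives $f\in\cM_k$. The converse was noted in the Introduction. This proves Part 2.

To prove the Corollary, consider an endpoint of a step. By Theorem~\ref{th-BG}, it is a limit of real zeros of $\Im\tau$, and also of real points where $\Im\tau>0$. So $\tau$ cannot be analytic there. Under the assumption of the Corollary, the number of steps is therefore finite, and Part 2 applies.

\medskip
The three lemmas are proved below. Four elementary facts from function theory, Propositions \ref{pr-poly}--\ref{pr-weld}, are collected in the Appendix. The letters $c,C$ denote positive constants that may change from line to line.

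\section{Proof of Lemma \ref{lem-free}}

We show that the Loewner kernel
$$L(\omega',\omega)=\frac{\rho(\omega')-\rho(\omega)}{\omega'-\omega}$$
is a sum of squares built from the invariant measures. The computation is modeled on Kaufman's proof of the projection theorem \cite{Kau}. The subsequent continuation through $J$ is analogous to the one in Kotani's theory \cite{Kot}.

\subsection{Positivity of the Loewner kernel}
Let $J'$ be the set of $\omega\in J$ with irrational $\rho(\omega)$. Its complement in $J$ is countable. For $\omega\in J'$, the map $f_\omega$ has a unique invariant probability measure $\mu_\omega$ on the circle. This measure has no atoms and is weakly continuous in $\omega\in J'$. We lift measures on the circle to periodic measures on $\bbR$. Put
$$c_n(\omega)=\int_0^1e^{-2\pi inx}\,d\mu_\omega(x).$$

A distribution function $h_\omega$ of $\mu_\omega$ satisfies $h_\omega\circ f_\omega=h_\omega+\rho(\omega)$. If $\omega'\in J'$ and $t=\omega'-\omega>0$, then
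$$h_\omega(f_{\omega'}(x))-h_\omega(x)=\rho(\omega)+\mu_\omega\bigl[f_{\omega'}(x)-t,\ f_{\omega'}(x)\bigr].$$
Since $h_\omega-\id$ is periodic, the integral of the left-hand side against $\mu_{\omega'}$ is $\rho(\omega')$. Therefore
\begin{equation}\label{eq-cross}
\rho(\omega')-\rho(\omega)=\sigma[0,t],
\end{equation}
where $\sigma$ is the image of $\mu_{\omega'}\otimes\mu_\omega$ under $(x',x)\mapsto x'-x$. The measure $\sigma$ has no atoms, and its Fourier coefficients are $c_n(\omega')\overline{c_n(\omega)}$.

\begin{proposition}\label{pr-loewner}
For any bounded measurable function $\chi$ with compact support in $J$,
\begin{equation}\label{eq-loewner}
\iint L(\omega',\omega)\chi(\omega')\overline{\chi(\omega)}\,d\omega'd\omega
=\sum_{n\in\bbZ}\int_0^1\Bigl|\int\chi(\omega)c_n(\omega)e^{2\pi ins\omega}\,d\omega\Bigr|^2ds.
\end{equation}
\end{proposition}

\begin{proof}
The kernel $L$ is locally integrable, because $\rho$ is monotone. Let $k_r(x)=r^{-1}\max(1-|x|/r,0)$. Its Fourier coefficients $\hat k_r(n)$ are summable, lie in $[0,1]$, and tend to $1$ as $r\to0$. For $0<\theta<1/2$ and $t=\omega'-\omega$, put
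$$L_{r,\theta}(\omega',\omega)=\int_\theta^{1-\theta}(k_r*\sigma)(st)\,ds.$$
Expand $k_r*\sigma$ in its Fourier series. This gives \eqref{eq-loewner} with $L_{r,\theta}$ on the left, and with $\sum_n\hat k_r(n)\int_\theta^{1-\theta}$ in place of $\sum_n\int_0^1$ on the right.

Let $r\to0$; by symmetry, consider $t>0$. For $t\ge r/\theta$, formula \eqref{eq-cross} gives $0\le L_{r,\theta}\le L$, and for fixed $t$ we have $L_{r,\theta}\to\sigma[\theta t,(1-\theta)t]/t$. For $t<r/\theta$, use the bound $L_{r,\theta}\le r^{-1}\max_x\mu_\omega[x,x+2r]$. The contribution of this region is at most
$$\frac C\theta\int_{\operatorname{supp}\chi}\max_x\mu_\omega[x,x+2r]\,d\omega,$$
which tends to zero since the measures have no atoms. So we may pass to the limit on the left by dominated convergence. On the right we use Fatou's lemma and $\hat k_r\le1$. It remains to let $\theta\to0$.
\end{proof}

\subsection{Continuation of the invariant measures}
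Put $\Omega=(\bbC\setminus\bbR)\cup J$. We use Loewner's theorem \cite{Don}. It states that a real function on $J$ is operator monotone if and only if it extends holomorphically to $\Omega$ with non-negative imaginary part in the upper half-plane. For $C^1$ functions, both properties are equivalent to positive semidefiniteness of the Loewner kernel.

By Proposition~\ref{pr-loewner}, the mollifications of $\rho$ have positive semidefinite Loewner kernels on compact subintervals of $J$. Operator monotonicity is preserved by pointwise limits. So $\rho|_J$ has an extension to $\Omega$ as above. We call it $\tau$; this notation will be justified at the end of the section.

By the Nevanlinna representation of $\tau$, the kernel
$$K(\omega',\omega)=\frac{\tau(\omega')-\overline{\tau(\omega)}}{\omega'-\bar\omega}$$
is positive semidefinite on $\Omega$. Let $\mathcal H$ be the Hilbert space of holomorphic functions on $\Omega$ with this reproducing kernel. The left-hand side of \eqref{eq-loewner} is the squared norm of the functional $\psi\mapsto\int\chi\psi$ on $\mathcal H$.

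Fix $n$ and a unit vector $v\in L^2[0,1]$, and put
$$\psi_v(\omega)=c_n(\omega)\int_0^1v(s)e^{2\pi ins\omega}\,ds,\qquad\omega\in J'.$$
By \eqref{eq-loewner}, $|\int\chi\psi_v|$ does not exceed the norm of this functional. The Riesz theorem gives a function of norm at most $1$ in $\mathcal H$ that equals $\psi_v$ almost everywhere on $J$, and hence everywhere on $J'$. Thus $c_n$ extends meromorphically to $\Omega$. Given $\omega\in\Omega$, take $v$ proportional to $\overline{e^{2\pi ins\omega}}$. We find that $c_n$ is holomorphic at $\omega$, and
\begin{equation}\label{eq-cn}
|c_n(\omega)|^2\int_0^1e^{-4\pi ns\Im\omega}\,ds\le K(\omega,\omega).
\end{equation}

By \eqref{eq-cn}, both $c_n(\omega)$ and $c_n(\omega)e^{2\pi in\omega}$ are $O(\sqrt{|n|})$, locally uniformly in $\Omega$. The first sequence decays exponentially in the half-plane $n\Im\omega<0$, and the second one in the half-plane $n\Im\omega>0$. Since $\Omega$ is connected, the two-constants theorem shows that both decay exponentially on every compact subset of $\Omega$. Consequently,
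$$H_\omega(z):=z+\sum_{n\ne0}\frac{c_n(\omega)}{2\pi in}e^{2\pi inz}$$
is holomorphic in a neighborhood of $\{(z,\omega)\mid\omega\in\Omega,\ z\in\Pi_\omega\}$, where $\Pi_\omega=\bbR$ for real $\omega$. For $\omega\in J'$, it is a distribution function of $\mu_\omega$. So \eqref{eq-H} holds for $\omega\in J'$. By the identity theorem in $\omega$, it holds for all $\omega\in\Omega$.

\subsection{Absence of critical points}
For $\omega\in J$, the map $H_\omega$ is an analytic increasing homeomorphism of $\bbR$. Let $e_\omega(x)$ be its local degree at $x$. By \eqref{eq-H},
$$|f(x')-f(x)|\asymp|x'-x|^{e_\omega(x)/e_\omega(f_\omega(x))}\qquad\text{as }x'\to x.$$
Hence the set $Q=\{x\mid e_\omega(x)\ne e_\omega(f_\omega(x))\}$ does not depend on $\omega$. It is finite modulo $\bbZ$.

Suppose that $\omega\in J'$ and $H_\omega$ has a real critical point. Its orbit is infinite modulo $\bbZ$, so $e_\omega=1$ far along this orbit in both directions. The orbit therefore meets $Q$ twice: $f_\omega^j(x)=x'$ for some $x,x'\in Q$ and $j\ge1$. Each of these countably many equations has at most one solution $\omega$. So some $H_\omega$ is an analytic diffeomorphism, and by \eqref{eq-H} so is $f$.

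Now for any $\omega\in J$, the critical set of $H_\omega$ on the circle is finite and invariant. If it is non-empty, it contains a cycle. Differentiate \eqref{eq-H} in $\omega$ and sum over this cycle. The terms with $\partial_\omega H_\omega$ cancel, and we get $\tau'(\omega)=0$. This is impossible, because $\tau$ preserves the upper half-plane.

Finally, for non-real $\omega$ the form $dH_\omega$ descends to a holomorphic form on $E(f_\omega)$ with periods $1$ and $\tau(\omega)$. So $H_\omega$ uniformizes this torus, and $\tau$ is the complex rotation number. Lemma~\ref{lem-free} is proved.

\section{The tori of hyperbolic maps}\label{sec-tori}

From now on $f$ is an analytic diffeomorphism. Fix a step $I=I_{p/q}$. Since $\partial_\omega g_\omega>0$ on $\bbR$, the equation $g_\omega(x)=x$ defines an analytic periodic function $\omega=\eta(x)$ with range $I$. A fixed point $x$ is hyperbolic if and only if $\eta'(x)\ne0$. So the non-hyperbolic parameters in $I$ are the critical values of $\eta$, and there are finitely many of them.

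\subsection{The time form}
For non-real $\omega$ close to $I$, put
$$T(\omega)=\frac1{q\tau(\omega)-p},\qquad\vartheta=T(\omega)\Phi(z,\omega)\,dz=\frac{dz}{V(z,\omega)}.$$
Extend $\vartheta$ by $f_\omega$-invariance to the strip between $g_\omega^{-1}(\bbR)$ and $g_\omega^2(\bbR)$. Its primitive $t$ satisfies $t\circ g_\omega=t+1$ and $t(z+1)=t(z)+T$.

Let $\Sigma$ be the closed strip between $\bbR$ and $g_\omega(\bbR)$. The area of $\Sigma/\bbZ$ in the metric $|\vartheta|$ is $|\Im T|$. The Grötzsch inequality gives $|\Im\tau|\ge|\Im\omega|$. Using the mean value inequality on discs of radius $c|\Im\omega|$, we get
\begin{equation}\label{eq-bound}
|T|\le|\Im\omega|^{-1},\qquad|\vartheta/dz|\le C|\Im\omega|^{-2}\quad\text{on }\Sigma.
\end{equation}

\subsection{Buff's construction}
We recall a construction from \cite{G12,BG}; see also \cite[Sec.~5]{G17}. Let $\omega_1\in I$ be hyperbolic. There is a loop $\gamma$ near $\bbR/\bbZ$ that passes below the attracting periodic points and above the repelling ones, and lies below its image under $f_{\omega_1}$. For complex $\omega$ near $\omega_1$, gluing $\gamma$ to $f_\omega(\gamma)$ gives a torus $\mathcal E(f_\omega)$. Its modulus and its uniformization depend holomorphically on $\omega$. For $\Im\omega>0$, moving points along their orbits identifies $\mathcal E(f_\omega)$ with $E(f_\omega)$.

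Consequently, $T$ continues holomorphically from the upper half-plane through the hyperbolic parameters. So does $\vartheta$ near any real point that is not fixed by $g_\omega$. We denote these continuations by $T^+$ and $\vartheta^+$. The continuations from the lower half-plane are their mirror images.

Let $\omega$ be hyperbolic. Let $x_j$, $j\in\bbZ$, be the fixed points of $g_\omega$ in increasing order, with $x_{j+N}=x_j+1$, and let $\lambda_j$ be their multipliers. Let $\zeta_j$ be the logarithm of a linearizing coordinate at $x_j$ divided by $\log\lambda_j$, so that $\zeta_j\circ g_\omega=\zeta_j+1$.

Take the lower half-neighborhood of $x_j$ if $x_j$ attracts, and the upper one if it repels. Its orbit space $A_j$ is, in the coordinate $\zeta_j$, a round annulus of height
$$\ell_j=\pi/|\log\lambda_j|.$$
The torus $\mathcal E(g_\omega)$, which is a $q$-fold cover of $\mathcal E(f_\omega)$, is glued from these annuli. Thus the primitive $t$ of $\vartheta^+$ takes each arc $(x_j,x_{j+1})$ to an essential analytic Jordan curve $\Gamma_j\subset\bbC/\bbZ$. It maps $A_j$ conformally onto the annulus bounded by $\Gamma_{j-1}$ from above and by $\Gamma_j$ from below, and
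\begin{equation}\label{eq-period}
\Gamma_{j+N}=\Gamma_j+T^+.
\end{equation}

\subsection{Flat parameters}
\begin{definition*}
A hyperbolic parameter is \emph{flat} if all $\Gamma_j$ are horizontal circles, that is, if $\vartheta^+$ is real on all arcs $(x_j,x_{j+1})$.
\end{definition*}

We need three properties of this notion.
\begin{enumerate}
\item[(F1)] In an interval of hyperbolic parameters, either all parameters are flat, or at most countably many are. Indeed, $\vartheta^+$ is analytic in $\omega$.
\item[(F2)] Put $\ell=\ell_1+\dots+\ell_N$. A parameter is flat if and only if $\Im T^+=-\ell$. This is the equality case of the Grötzsch inequality.
\item[(F3)] On an interval of flat parameters, the conclusion of Lemma~\ref{lem-flow} holds. Indeed, a conformal map between round annuli of the above kind is a translation, so $\vartheta^+=d\zeta_j$. The real field $\partial/\partial\zeta_j$ is holomorphic in $(z,\omega)$ near $x_j$, and it continues $V$ from both half-planes.
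\end{enumerate}

\section{Proof of Lemma \ref{lem-flow}}

\subsection{Scheme of the proof}
Replacing $f(x)$ by $-f(-x)$ if necessary, we assume that the free interval lies to the right of $I$. We move through $I$ from right to left. By (F1) and (F3), it suffices to prove the following statement.

\begin{proposition}\label{pr-cross}
Let $\omega_0>\min\eta$ be a critical value of $\eta$, and put $\eps=\omega-\omega_0$. Suppose that the parameters with small $\eps>0$ form a free interval, or that they are all flat. Then the parameters with small $\eps<0$ are flat.
\end{proposition}

By Lemma~\ref{lem-free} and (F3), the assumption has the following consequence.
\begin{enumerate}
\item[$(*)$] Near any real segment without fixed points of $g_{\omega_0}$, the form $\vartheta$ is holomorphic across the positive $\eps$-axis.
\end{enumerate}

A Phragmén--Lindelöf argument based on $(*)$ will show that for $\eps<0$, one of any two consecutive curves $\Gamma_j$ is an equipotential of the other. If the curves are not horizontal, this leaves no room for a twist between them, and $\Re T^+$ must be constant up to an exponentially small error. A second Phragmén--Lindelöf argument will then give equality in (F2).

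\subsection{Half-cylinders near a parabolic point}\label{sec-half}
Let $x_*$ be a fixed point of $g_{\omega_0}$ of multiplicity $m\ge2$. We consider two situations.
\begin{enumerate}
\item[(P)] We have $g_{\omega_0}>\id$ to the left of $x_*$, and we study the left side of $x_*$.
\item[(N)] The number $m$ is odd, $g_{\omega_0}<\id$ to the right of $x_*$, and we study the right side of $x_*$.
\end{enumerate}
Choose a real-analytic coordinate $y$, positive on the side in question, in which $\eta-\omega_0$ is a constant multiple of $y^m$. After a linear rescaling, $g_\omega$ becomes
\begin{equation}\label{eq-G}
G(y)=y+(\delta-y^m)\bigl(1+O(|y|+|\delta|)\bigr).
\end{equation}
In case (P), the coordinate $y$ reverses orientation and $\delta$ is a negative multiple of $\eps$. In case (N), it preserves orientation and $\delta$ is a positive multiple of $\eps$. Write
$$\delta=a^m,\qquad\varphi=(m-1)\arg a\in[0,\pi],\qquad R=|a|^{1-m}\ge c|\eps|^{-1/2}.$$
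We now construct one half of a Fatou coordinate for $G$. The method is standard in the theory of parabolic bifurcations, compare \cite{Shi,CR}.

\smallskip
\textbf{The time chart.}
Let $Y(Z)$ be the solution of $Y'=1-Y^m$ with $Y(+0)=+\infty$. Near zero it is given by a convergent Puiseux series
\begin{equation}\label{eq-Y}
Y(Z)=\bigl((m-1)Z\bigr)^{-1/(m-1)}+\tfrac{m-1}{2m-1}Z+o(Z).
\end{equation}
The inverse function $\int_Y^\infty ds/(s^m-1)$ maps the sector $0<\arg Y<\pi/m$ conformally onto a polygon that contains the half-strip $\{\Re Z>0,\ -\pi/m<\Im Z<0\}$. By reflection, $Y$ is holomorphic and $2\pi i/m$-periodic for $\Re Z>0$, and $Y-1\sim ce^{-mZ}$ as $\Re Z\to+\infty$.

The chart $y=aY(a^{m-1}Z)$ rectifies the vector field $(\delta-y^m)\,\partial/\partial y$. In this chart, \eqref{eq-G} reads
\begin{equation}\label{eq-GZ}
G(Z)=Z+1+O(|y|+|\delta|).
\end{equation}
Fix a small $y_0>0$, and let $Z_0=\int_{y_0}^\infty ds/(s^m-\delta)$ be the corresponding point. For small $a$, it is close to a large positive number.

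Call $\alpha\in[\pi/8,7\pi/8]$ \emph{admissible} if $|\alpha-\varphi|\le\pi/4$, and put $\Lambda_\alpha=Z_0+e^{-i\alpha}\bbR_+$. In the $100$-neighborhood of the admissible rays, $|Z|\ge|Z_0|/4$, and the number $a^{m-1}Z$ either is small or has argument in $[-\pi/3,\pi/3]$. So the chart is defined there, and
\begin{equation}\label{eq-ysmall}
|y|\le C\bigl(|a|+|Z|^{-1/(m-1)}\bigr).
\end{equation}
We take $y_0$ and $a$ so small that the error in \eqref{eq-GZ} and its derivative are less than $1/100$ there.

\smallskip
\textbf{The coordinate $F$.}
Let $\mathcal C$ be the half-cylinder obtained from the strip between $\Lambda_\alpha$ and $G(\Lambda_\alpha)$ by gluing its sides. For real $\delta$, its boundary is the image of the real segment $[G(y_0),y_0]$, and $\mathcal C$ adjoins this segment from the side $\Im y>0$.

To uniformize a neighborhood of $\mathcal C$, put $Z_r=Z_0+10i+re^{-i\alpha}$ and parametrize a slightly longer strip by
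$$s+re^{-i\alpha}\longmapsto(1-s)Z_r+sG(Z_r),\qquad 0\le s\le1,\quad r\ge0.$$
The Beltrami coefficient of this map is small and holomorphic in $a$. Extend it by zero to the upper half of $\bbC/\bbZ$, and solve the Beltrami equation on $\bbC/\bbZ$, fixing $0$ and both ends. This gives a holomorphic function $F(Z)$ on the strip, which we extend by $F\circ G=F+1$. It has the following properties.
\begin{itemize}
\item $F$ does not depend on the admissible $\alpha$, because the Riemann surface being uniformized does not. By the Ahlfors--Bers theorem, $F$ is holomorphic in $a$.
\item $e^{-2\pi iF}$ maps $\mathcal C$ conformally onto a Jordan domain punctured at $0$.
\item Uniformly in $a$, the function $F$ is bounded for $|Z-Z_0|\le5$, and $\Im F\le C-c|Z-Z_0|$ in the $5$-neighborhood of $\Lambda_\alpha$. This follows from the uniform bound on the dilatation.
\end{itemize}

Suppose that $a>0$. Then the half-plane $\Re Z>Z_0/2$ is forward invariant, and its orbits tend to the attracting fixed point $y=a$. The logarithmic linearizing coordinate $\zeta$ of this point, chosen real at $y_0$, is holomorphic in this half-plane and equals $cZ+O(1)$ as $\Re Z\to+\infty$. By the argument principle,
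\begin{equation}\label{eq-zeta}
\zeta\text{ maps }\mathcal C\text{ conformally onto }\{\Im\zeta<0\}/\bbZ\qquad(a>0).
\end{equation}

\subsection{The time form extends to the half-cylinders}

\begin{proposition}\label{pr-end}
In both cases \textup{(P)} and \textup{(N)}, let $\eps<0$ be small, and take the boundary value of $\vartheta$ from the side $\Im\delta>0$. Then its primitive $t$ extends from the boundary of $\mathcal C$ to a conformal map of $\mathcal C$ onto the part of $\bbC/\bbZ$ below $t(\partial\mathcal C)$.
\end{proposition}

Here $\arg a=0$ in case (P), and $\arg a=\pi/m$ in case (N).

\begin{proof}
For $n\ge1$, put
$$\beta_n(a)=\int_{y_0}^{G(y_0)}e^{-2\pi inF}\,\vartheta.$$
For non-real $\delta$, the path of integration lies in $\Sigma$. It suffices to show that all $\beta_n$ vanish at the parameter in question. Indeed, $\vartheta$ then extends holomorphically to $\mathcal C$, with at most a simple pole at the puncture. Its period is $1$, so $e^{-2\pi it}$ is holomorphic at the puncture and vanishes there. It is injective on the boundary, hence conformal by the argument principle.

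\smallskip
\textbf{Case (N).}
Here $\omega_0<\max\eta$, so the parameters with small $\eps>0$ are flat. For $a>0$ we thus have $\vartheta=d\zeta$, and $\beta_n=0$ by \eqref{eq-zeta}. The function $\beta_n$ is holomorphic for $0<\arg a<\pi/m$ and continuous up to both sides of this sector. So it vanishes identically.

\smallskip
\textbf{Case (P).}
Put $\nu=ia^{1-m}$. Then $|\nu|=R$, and $0<\varphi<\pi$ means $\Re\nu>0$. By $(*)$, the function $\beta_n$ is holomorphic for all large $\nu$ with $\Re\nu>0$. It grows at most polynomially in the half-plane $\Re\nu\ge1$. This follows from \eqref{eq-bound}, together with Proposition~\ref{pr-poly} near the ray $\delta<0$. By Proposition~\ref{pr-unique} and continuity up to $\arg a=0$, it remains to prove that
\begin{equation}\label{eq-decay}
|\beta_n|\le e^{-cR}\qquad\text{for }\Re\nu=1,\ \Im\nu\to-\infty.
\end{equation}

On this half-line, $\varphi\to\pi$ and $\Im\delta<0$. So $G$ moves the real $y$-axis into the lower half-plane. An orbit that stays near $y=0$ cannot pass from the upper half-plane to the lower one without visiting $\Sigma$. Hence $\vartheta$ extends by invariance to the starting points of all such orbits.

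Take $\alpha=7\pi/8$. We claim that for a small $c_1>0$, every orbit starting within distance $5$ of the initial segment of $\Lambda_\alpha$ of length $c_1R$ reaches the lower half-plane, and stays near $y=0$ until then.

Let $m=2$. Then $y=a'\coth(a'Z)$ with $a'=-a$, and $\arg a'$ is small and negative. By \eqref{eq-GZ}, the orbit moves to the right with slope at most $1/50$. It keeps a distance of at least $c|Z_0|$ from the poles $\pi i\bbZ/a'$, so $y$ stays small. Moreover, $y$ tends to $a'$, and $\Im a'<0$.

Let $m\ge3$. Then $\arg\delta\to\pi m/(m-1)\in(\pi,2\pi)$. By \eqref{eq-Y}, for $|Z|/R$ small,
$$y=\bigl((m-1)Z\bigr)^{-1/(m-1)}+\bigl(\tfrac{m-1}{2m-1}+o(1)\bigr)\delta Z.$$
So there are small constants $c_2>c_3>0$ such that $\Im y<0$ on the disc $|Z-c_2R|<c_3R$. By \eqref{eq-GZ} and \eqref{eq-Y}, $\Im Z$ changes by $o(R)$ until the orbit reaches the line $\Re Z=c_2R$. If $c_1$ is much smaller than $c_3$, the orbit enters this disc. The claim is proved.

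By the Cauchy theorem and the invariance of the integrand, we may now replace the path in $\beta_n$ by the segment from $Z_1=Z_0+c_1Re^{-i\alpha}$ to $G(Z_1)$. There $|e^{-2\pi inF}|\le e^{-cR}$.

Consider a $Z$-disc of radius $1/4$ centered on this segment. The orbits just described do not return to its image in the $y$-plane. For $m\ge3$ this is because the chart is injective in the region they traverse. For $m=2$ it is because the period $\pi i/a'$ of the chart is almost vertical. So the disc projects injectively to the torus obtained from $\Sigma/\bbZ$, whose $|\vartheta|$-area is at most $|\Im\omega|^{-1}\le R^C$. Hence $|\vartheta/dZ|\le R^C$ on the segment, and \eqref{eq-decay} follows.
\end{proof}

\subsection{Equipotentials}
For an essential analytic Jordan curve $\Gamma\subset\bbC/\bbZ$, consider the conformal maps from the upper and the lower halves of $\bbC/\bbZ$ onto the regions above and below $\Gamma$. We normalize them as
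\begin{equation}\label{eq-riemann}
\zeta+ib+u(\zeta)\qquad\text{and}\qquad\zeta+ib'-\overline{w(\bar\zeta)},
\end{equation}
respectively, where $b,b'\in\bbR$ and $u,w$ are series in $e^{2\pi in\zeta}$, $n\ge1$. The curve is horizontal if and only if $u=0$, and if and only if $w=0$. Let $b_j,b_j',u_j,w_j$ correspond to $\Gamma_j$.

\begin{proposition}\label{pr-equi}
Let $\eps<0$ be small, and let $x_j$ be close to a parabolic fixed point of $g_{\omega_0}$. Then
\begin{align*}
u_{j-1}(\zeta)&=u_j(\zeta+i\ell_j),&b_{j-1}&=b_j+\ell_j&&\text{if $x_j$ attracts;}\\
w_j(\zeta)&=w_{j-1}(\zeta+i\ell_j),&b'_{j-1}&=b'_j+\ell_j&&\text{if $x_j$ repels.}
\end{align*}
\end{proposition}

\begin{proof}
If $x_j$ attracts, it is the point $y=a>0$ of case (P). Apply Proposition~\ref{pr-end}, formula \eqref{eq-zeta} and complex conjugation. We see that the primitive $t$ of $\vartheta^+$, as a function of $\zeta_j$, maps the half-cylinder above $A_j$ conformally onto the region above $\Gamma_{j-1}$. Together with $t|_{A_j}$, this gives the conformal map of a half-cylinder onto the region above $\Gamma_j$. The first line follows.

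For repelling points, replace $f$ by $\tilde f(x)=-f^{-1}(-x)$. The involution $z\mapsto\omega-z$ preserves $\Pi_\omega$ and conjugates $\tilde f_\omega$ to $f_\omega^{-1}$. So $\tilde f$ has the same steps and the same flat parameters as $f$. The attracting and the repelling points are interchanged, and $t$ is replaced by $-t$.
\end{proof}

In particular, for such $x_j$ either both curves $\Gamma_{j-1},\Gamma_j$ are horizontal, or neither is.

Suppose that $g_{\omega_0}$ has a hyperbolic fixed point. Then $\omega_0<\max\eta$, so the parameters with small $\eps>0$ are flat, and $\vartheta=d\zeta$ near every such point. By analytic continuation in $\eps$, we have $\vartheta^+=d\zeta$ there for $\eps<0$ as well. So both adjacent curves are horizontal. By the preceding remark, all curves are horizontal, and Proposition~\ref{pr-cross} holds.

\emph{From now on, we assume that all fixed points of $g_{\omega_0}$ are parabolic.} Then Proposition~\ref{pr-equi} applies to every $j$. We write $\kappa=\kappa(\eps)=\exp(-c/\sqrt{|\eps|})$, allowing $c$ to decrease from line to line.

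\begin{proposition}\label{pr-small}
For small $\eps<0$, the Fourier coefficients of all $u_j$ satisfy $|\hat u_j(n)|\le\kappa^n$.
\end{proposition}

\begin{proof}
By the first line of Proposition~\ref{pr-equi}, it suffices to consider $j$ such that $x_j$ attracts. Let $m$ be the multiplicity of the nearby parabolic point. We first find an annulus of modulus at least $cR$, symmetric under complex conjugation, which $t$ maps univalently, taking the circle of symmetry to $\Gamma_j$.

Let $m$ be even. In the coordinate of case (P), the arc $(x_j,x_{j+1})$ is $(-a,a)$. In the variable $y/a$, the map $G$ is an approximation with step $1/R$ to the flow of $(1-Y^m)\,\partial/\partial Y$. So the orbits of a disc $|y|<ca$ follow this arc, and tend to $a$ in forward time and to $-a$ in backward time. The orbit space of the disc is the required annulus: its two halves embed in $A_j$ and $A_{j+1}$.

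Let $m$ be odd. Use the coordinate of case (N), in which $\delta<0$ and $x_j$ is $y=-|a|$. The chart $y(Z)$ is real, and it maps $\bbR_+$ onto $(-|a|,+\infty)$. By scaling, it is univalent on the union of $\{\Re Z>0,\ |\Im Z|<cR\}$ and $\{|Z|<cR,\ |\arg Z|<\pi\}$. Consider the sector
$$|Z-Z_0|<c_1R,\qquad|\arg(Z-Z_0)|\le7\pi/8,$$
with small $c_1$. Along its orbits, $\Im Z$ changes by $o(R)$ in $O(R)$ steps. After that the orbits are in a disc of radius $c|a|$ around $x_j$, which $G$ contracts. The orbit space of the sector is a symmetric annulus of modulus at least $cR$. Its half with $\Im y<0$ embeds in $A_j$, and the other half embeds in $\mathcal C$. By Proposition~\ref{pr-end}, $t$ is univalent on it.

Now let $\psi$ be the first map in \eqref{eq-riemann} for $\Gamma_j$. By reflection, $\psi^{-1}\circ t$ extends univalently from one half of the symmetric annulus to the whole of it. By Proposition~\ref{pr-koebe}, its image contains $\{|\Im\zeta|<cR\}$. So $\psi$ extends univalently to $\{\Im\zeta>-cR\}$. Applying Proposition~\ref{pr-koebe} to $\psi$, we get $|\hat u_j(n)|\le e^{-cRn}$.
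\end{proof}

\subsection{The twist is almost constant}
Put $X(\eps)=\Re T^+(\omega_0+\eps)$.

\begin{proposition}\label{pr-twist}
For small $\eps<0$, we have $|\Im T^++\ell|\le\kappa$. If the parameter is not flat, then $\dist(nX,\bbZ)\le\kappa^n$ for some $n\ge1$.
\end{proposition}

\begin{proof}
By Propositions \ref{pr-small} and \ref{pr-weld}, $|b_j-b_j'|\le\kappa$. By \eqref{eq-period}, $b_N=b_0+\Im T^+$. So the first claim follows from Proposition~\ref{pr-equi}.

For the second claim, define real numbers $s_j$, up to a common constant, by $s_j=s_{j-1}-\ell_j$ if $x_j$ attracts and $s_j=s_{j-1}+\ell_j$ if it repels. The difference $d=s_{j+N}-s_j$ does not depend on $j$. Assume that $d\ge0$; otherwise we run the same argument in the direction of decreasing $j$. After a shift of indices and a choice of the constant, we have $s_0=0$ and $s_j\ge0$ for $0\le j\le N$.

Consider the Fourier series $\tilde u_j(\zeta)=u_j(\zeta-is_j)$ and $\tilde w_j(\zeta)=w_j(\zeta-is_j)$. Proposition~\ref{pr-equi} says that $\tilde u_j=\tilde u_{j-1}$ if $x_j$ attracts, and $\tilde w_j=\tilde w_{j-1}$ if it repels.

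We use the norms $\|u\|_s=\sum|\hat u(n)|e^{2\pi|n|s}$. Since $\|\tilde u_j\|_s=\|u_j\|_{s+s_j}$ and $s_j\ge0$, Proposition~\ref{pr-weld} gives
$$\|\tilde u_j-\tilde w_j\|_s\le C\min\bigl(\|\tilde u_j\|_{s+2},\|\tilde w_j\|_{s+2}\bigr)^2\qquad(s\ge0),$$
provided that the minimum is small. Start with $\tilde u_0=u_0$, whose norm $\|u_0\|_{2N+2}$ is small by Proposition~\ref{pr-small}. We reach $\tilde u_N$ after at most $N+1$ switches between $\tilde u_j$ and $\tilde w_j$. Hence
$$\|\tilde u_N-u_0\|_0\le C\|u_0\|_{2N+2}^2.$$
On the other hand, $\tilde u_N(\zeta)=u_0(\zeta-X-id)$ by \eqref{eq-period}. Since $d\ge0$, we have $|e^{2\pi n(d-iX)}-1|\ge\dist(nX,\bbZ)$. Therefore
\begin{equation}\label{eq-twist}
|\hat u_0(n)|\dist(nX,\bbZ)\le C\|u_0\|_{2N+2}^2\qquad\text{for all }n\ge1.
\end{equation}

If the parameter is not flat, no curve is horizontal, so $u_0\ne0$. Put $B=2\pi(2N+2)+1$, and choose $n$ that maximizes $|\hat u_0(n)|e^{Bn}$. Then $\|u_0\|_{2N+2}\le|\hat u_0(n)|e^{Bn}$. Now \eqref{eq-twist} gives $\dist(nX,\bbZ)\le C|\hat u_0(n)|e^{2Bn}$, and Proposition~\ref{pr-small} completes the proof.
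\end{proof}

\subsection{End of the proof of Proposition \ref{pr-cross}}
Suppose that the conclusion fails. By (F1), at most countably many small $\eps<0$ are flat.

The set of $X$ such that $\dist(nX,\bbZ)\le\kappa^n$ for some $n$ has measure at most $4\kappa$ in each unit interval. By Proposition~\ref{pr-twist}, the continuous function $X$ maps $[\eps,0)$ onto an interval that lies in this set, with $\kappa=\kappa(\eps)$, apart from countably many points. So this interval has length at most $4\kappa(\eps)$. Thus $X$ has a limit $X_0$ as $\eps\to-0$, and
\begin{equation}\label{eq-D}
|T^++i\ell-X_0|\le\exp(-c/\sqrt{|\eps|})\qquad(\eps<0).
\end{equation}

The fixed points $x_j$ and their multipliers are convergent Puiseux series in $\eps$. Hence so is $\ell$, and $\ell=O(1/|\eps|)$. Continue $\ell$ from $\arg\eps=\pi$ to the slit disc $|\arg\eps|\le\pi$.

The function $T$ also continues from the upper half-plane to this slit disc. If the parameters with $\eps>0$ are free, the continuation is $T$ itself, by Lemma~\ref{lem-free}. If they are flat, then by (F2) the continuation equals $T-2i\ell^{\,\mathrm r}$ in the lower half-plane. Here $\ell^{\,\mathrm r}=O(1/|\eps|)$ is the Puiseux series that gives the sum of heights for $\eps>0$.

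Thus $T^++i\ell-X_0$ extends to a function $D$ that is holomorphic in the slit disc and continuous up to both sides of the slit. We have $|D|\le C/|\Im\eps|$ by \eqref{eq-bound}, and $|D|\le C/|\eps|$ on both sides of the slit by \eqref{eq-D}. By Proposition~\ref{pr-poly}, $|D|\le C/|\eps|$ everywhere. Apply Proposition~\ref{pr-unique} in the variable $\nu=\eps^{-1/2}$. In view of \eqref{eq-D}, we get $D\equiv0$.

So $\Im T^+=-\ell$ for all small $\eps<0$. By (F2) these parameters are flat, a contradiction. This proves Proposition~\ref{pr-cross} and Lemma~\ref{lem-flow}.

\section{Proof of Lemma \ref{lem-alg}}

We may assume that $f$ is not a rotation. Put $U=e^{2\pi iz}$ and $\lambda=e^{2\pi i\omega}$.

\subsection{The invariant vector fields are trigonometric polynomials}
Write
$$\frac1{\Phi(z,\omega)}=\sum_{n\in\bbZ}d_n(\omega)U^n,\qquad r_n=\frac{d_n}{d_0}.$$
The functions $d_n$ are $1$-periodic. By Lemma~\ref{lem-free}, they are holomorphic outside the steps, and $d_0>0$ on free intervals. We claim that near each point of the $\lambda$-sphere, $r_n=h_n/h_0$, where all $h_n$ are holomorphic in one neighborhood and $h_0\not\equiv0$.

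Near a hyperbolic parameter, we can take the Fourier coefficients of $V$ as $h_n$.

Let $\omega_0$ be a non-hyperbolic parameter in a step, and put $\eps=\omega-\omega_0$. Then $V$ is holomorphic near the product of $\bbR$ and a punctured $\eps$-disc. So $V=\sum_{l\in\bbZ}V_l(x)\eps^l$ with analytic coefficients $V_l$. If $x$ is not fixed by $g_{\omega_0}$, then $1/V(x,\cdot)$ is holomorphic in a smaller punctured disc. By \eqref{eq-bound} and Proposition~\ref{pr-poly}, it is meromorphic at $\eps=0$, and hence so is $V(x,\cdot)$. For uncountably many $x$, the order of the pole is bounded by the same number $l_0$. Therefore $V_l\equiv0$ for $l<-l_0$, and we can take the Fourier coefficients of $\eps^{l_0}V$ as $h_n$.

Finally, let $\Im\omega\to+\infty$. By Proposition~\ref{pr-koebe}, $|\Phi-1|\le1/2$ for $C\le\Im z\le\Im\omega-C$. Hence
\begin{equation}\label{eq-cusp}
|d_0|\ge2/3,\qquad|d_n|\le C_n,\qquad|d_{-n}|\le C_n|\lambda|^n\qquad(n\ge0).
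\end{equation}
So we can take $h_n=d_n$ near $\lambda=0$, and by symmetry near $\lambda=\infty$. The claim is proved.

It follows that the $r_n$ are rational functions of $\lambda$ whose degrees are bounded independently of $n$. By \eqref{eq-cusp}, $r_{-n}$ vanishes at $\lambda=0$ to order at least $n$. So $r_{-n}\equiv0$ for large $n$. Since $r_n=\overline{r_{-n}}$ on free intervals, we obtain
$$P(U,\lambda):=\frac1{d_0\Phi}=\sum_{|n|\le k}r_n(\lambda)U^n,\qquad r_0=1,\quad r_{\pm k}\not\equiv0.$$
Below, ``generic $\lambda$'' means all $\lambda$ outside a finite set. Since $\Phi$ is holomorphic in $\Pi_\omega$, for generic $\lambda$ we have
\begin{equation}\label{eq-nonzero}
P(U,\lambda)\ne0\qquad\text{if }|U|\text{ is strictly between }1\text{ and }|\lambda|.
\end{equation}

\subsection{The graph of $f$ is algebraic}
For real $x$, put $U=e^{2\pi ix}$ and $W=e^{2\pi if(x)}$. Differentiating \eqref{eq-H}, we get
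\begin{equation}\label{eq-P}
P(\lambda W,\lambda)=f'(x)P(U,\lambda).
\end{equation}
Since $f'\not\equiv1$, we have $k\ge1$. The function $P$ depends on its second argument, for otherwise only the left-hand side of \eqref{eq-P} would depend on $\lambda$. Divide the identities \eqref{eq-P} for two suitable values of $\lambda$. As $r_0=1$, this gives a non-trivial algebraic relation between $U$ and $W$.

So the curve $x\mapsto(U,W)$ lies on an irreducible algebraic curve. Let $S$ be its compact normalization. For generic $\lambda$, the form
$$\theta_\lambda=\frac{dU}{U\,P(U,\lambda)}=\Bigl(\frac{U^{k-1}}{r_{-k}(\lambda)}+O(U^k)\Bigr)dU$$
satisfies
\begin{equation}\label{eq-forms}
U^*\theta_\lambda=(\lambda W)^*\theta_\lambda\quad\text{on }S.
\end{equation}

The function $U/W$ is not constant. Substituting $\lambda=U/W$ in \eqref{eq-P}, we get $P(U,U/W)=0$ on $S$. By \eqref{eq-nonzero}, there are no points of $S$ where $|U|<1<|W|$ or $|W|<1<|U|$.

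There are no points where $U=W=0$ either. At such a point, integration of \eqref{eq-forms} would give $U^k/W^k\to\lambda^k$ for every generic $\lambda$. Thus each of $U,W$ is finite and non-zero at the zeros of the other.

\subsection{A symmetry of order $k$}
Take a zero of $U$ on $S$, and let $W_0\in\bbC^*$ be the value of $W$ there. By \eqref{eq-forms}, $\theta_\lambda$ has no pole at $\lambda W_0$; it has no zeros in $\bbC^*$. Integrating \eqref{eq-forms}, we see that near this point $W$ is a holomorphic function of $U$, of local degree $k$.

Let $\xi_1(U)=e^{2\pi i/k}U+\dots$ be the deck transformation of this function. It does not depend on $\lambda$, and by \eqref{eq-forms} it preserves $\theta_\lambda$. In the same way, a zero of $W$ gives a germ $\xi_2(W)=e^{2\pi i/k}W+\dots$, independent of $\lambda$, such that $U\mapsto\lambda\xi_2(U/\lambda)$ preserves $\theta_\lambda$.

In a suitable local coordinate $v$, we have $\theta_\lambda=d(v^k)$. So a germ that fixes $0$ and preserves $\theta_\lambda$ is determined by its multiplier. Hence $\xi_1(U)=\lambda\xi_2(U/\lambda)$ for all generic $\lambda$, which forces $\xi_1$ to be linear. We conclude that
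$$P=r_{-k}U^{-k}+1+r_kU^k.$$

Take $\omega$ in a free interval. The positive function $H_\omega'$ has mean value $1$, and is proportional to $1/(1+2\Re(r_ke^{2\pi ikx}))$. So it is a Poisson kernel in the variable $e^{2\pi ikx}$, that is, $H_\omega\in\cM_k$. The group $\cM_k$ contains all translations, and \eqref{eq-H} gives $f\in\cM_k$. Lemma~\ref{lem-alg} is proved.

\appendix
\section{Four facts from function theory}

\begin{proposition}\label{pr-poly}
Let $h$ be holomorphic in the closed disc $|\eps-\eps_1|\le r$, $\eps_1\in\bbR$, and let $|h|\le|\Im\eps|^{-n}$. Then $|h|\le C_nr^{-n}$ for $|\eps-\eps_1|\le r/2$. The same holds in the upper or the lower half-disc, if $h$ is continuous up to the diameter and $|h|\le r^{-n}$ on it.
\end{proposition}

\begin{proof}
Apply the maximum principle to $((\eps-\eps_1)^2-r^2)^nh$.
\end{proof}

In the text we apply this on discs with $r=|\eps_1|/2$.

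\begin{proposition}\label{pr-unique}
Let $h$ be holomorphic in $\{\Re\nu>0,\ |\nu|>r\}$, continuous up to the boundary, and of polynomial growth. If $h$ decays exponentially along one half of the imaginary axis, then $h\equiv0$.
\end{proposition}

\begin{proof}
Divide $h$ by a power of $\nu$, and pass to the variable $\nu-r^2/\nu$. We get a bounded holomorphic function $\tilde h$ in the right half-plane with $\int\log|\tilde h(is)|\,(1+s^2)^{-1}ds=-\infty$. Such a function is zero.
\end{proof}

\begin{proposition}\label{pr-koebe}
Let $\psi$ be a univalent map from a round annulus in $\bbC/\bbZ$ to $\bbC/\bbZ$, homotopic to the inclusion. Then $|\psi'-1|\le1/2$ at all points whose distance from the boundary exceeds a universal constant.
\end{proposition}

\begin{proof}
Normalize $\psi$ by translations so that the point in question and its image are both $0$. These maps form a normal family. If the annuli exhaust $\bbC/\bbZ$, then every limit is a univalent self-map of $\bbC/\bbZ$ that fixes $0$ and is homotopic to the identity. So it is the identity.
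\end{proof}

\begin{proposition}\label{pr-weld}
Let $u,w,b,b'$ be as in \eqref{eq-riemann}, and let $\|u\|_s=\sum|\hat u(n)|e^{2\pi|n|s}$. There are universal constants $c,C>0$ such that for every $s\ge0$, the inequality $\|u\|_{s+2}\le c$ implies
$$\|w-u\|_s+|b-b'|\le C\|u\|_{s+2}^2.$$
The same holds with $u$ and $w$ interchanged.
\end{proposition}

\begin{proof}
The norms are submultiplicative, so $\|h\circ(\id+k)\|_s\le\|h\|_{s+\|k\|_s}$. Let $\mathsf P_+$ be the projection to positive frequencies. On the ball $\|k\|_{s+1}\le1/2$ of real periodic functions, consider the map
$$k\longmapsto-2\Re\mathsf P_+\bigl[u\circ(\id+k)\bigr].$$
Since $\|u'\|_{s+3/2}\le C\|u\|_{s+2}$, it is a contraction. Its fixed point satisfies $\|k\|_{s+1}\le2\|u\|_{s+2}$, and hence $\|u\circ(\id+k)-u\|_{s+1}\le C\|u\|_{s+2}^2$.

The function $v=k+u\circ(\id+k)$ on $\bbR$ has no positive frequencies, and $\|v+\bar u\|_{s+1}\le C\|u\|_{s+2}^2$. The map $\zeta+ib+v(\zeta)$ takes $\bbR/\bbZ$ homeomorphically onto $\Gamma$. So it maps the lower half-cylinder conformally onto the region below $\Gamma$.

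The constant term of $v$ is $O(\|u\|_{s+2}^2)$. Its imaginary part is $b'-b$. Its real part is removed by a real shift of $\zeta$, which changes $v$ by $O(\|u\|_{s+2}^2)$ in the norm $\|\cdot\|_s$. This proves the estimate. Finally, complex conjugation of $\Gamma$ replaces $(u,w)$ by $(-w,-u)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arn} V.~I.~Arnold, \emph{Geometrical methods in the theory of ordinary differential equations}, Springer, 1983.

\bibitem{Boy} P.~Boyland, \emph{Pinched Arnol'd tongues for families of circle maps}, arXiv:2506.02988.

\bibitem{BKT} V.~M.~Buchstaber, O.~V.~Karpov, S.~I.~Tertychnyi, \emph{Rotation number quantization effect}, Theoret. and Math. Phys. 162 (2010).

\bibitem{BG} X.~Buff, N.~Goncharuk, \emph{Complex rotation numbers}, J. Mod. Dyn. 9 (2015); arXiv:1308.3510.

\bibitem{CR} C.~Christopher, C.~Rousseau, \emph{The moduli space of germs of generic families of analytic diffeomorphisms unfolding a parabolic fixed point}, Int. Math. Res. Not. 2014, no.~9, 2494--2558.

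\bibitem{Don} W.~F.~Donoghue, \emph{Monotone matrix functions and analytic continuation}, Springer, 1974.

\bibitem{GR} A.~Glutsyuk, L.~Rybnikov, \emph{On families of differential equations on two-torus with all phase-lock areas}, Nonlinearity 30 (2017); arXiv:1505.06975.

\bibitem{G12} N.~Goncharuk, \emph{Rotation numbers and moduli of elliptic curves}, Funct. Anal. Appl. 46 (2012).

\bibitem{G17} N.~Goncharuk, \emph{Complex rotation numbers: bubbles and their intersections}, arXiv:1708.01077.

\bibitem{G19} N.~Goncharuk, \emph{Self-similarity of bubbles}, Nonlinearity 32 (2019).

\bibitem{GG} N.~Goncharuk, I.~Gorbovickis, \emph{Renormalization and scaling of bubbles}, arXiv:2312.11308.

\bibitem{Her} M.~R.~Herman, \emph{Sur la conjugaison différentiable des difféomorphismes du cercle à des rotations}, Publ. Math. IHÉS 49 (1979), 5--233.

\bibitem{KH} A.~Katok, B.~Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge Univ. Press, 1995.

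\bibitem{Kau} R.~Kaufman, \emph{On Hausdorff dimension of projections}, Mathematika 15 (1968).

\bibitem{Kot} S.~Kotani, \emph{Ljapunov indices determine absolutely continuous spectra of stationary random one-dimensional Schrödinger operators}, in: Stochastic analysis (Katata/Kyoto, 1982), North-Holland, 1984.

\bibitem{OAI} OpenAI, \emph{Continuous phase foliations create analytic caustic collars} and \emph{Rigidity of smooth billiards with a continuous caustic collar}, preprints, 2026, github.com/openai/math.

\bibitem{Par} K.~Parkhe, \emph{One-parameter families of circle diffeomorphisms with strictly monotone rotation number}, arXiv:1109.3214.

\bibitem{Ris} E.~Risler, \emph{Linéarisation des perturbations holomorphes des rotations et applications}, Mém. Soc. Math. Fr. 77 (1999).

\bibitem{Shi} M.~Shishikura, \emph{Bifurcation of parabolic fixed points}, in: The Mandelbrot set, theme and variations, Cambridge Univ. Press, 2000.

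\end{thebibliography}
\end{document}
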